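\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUiD}{{}^{\mathrm{Dr}}\widetilde{\mathbf U}^\imath_{red}}
\newcommand{\UiD}{{}^{\mathrm{Dr}}\mathbf U^\imath}
\newcommand{\TT}{\mathbf T}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
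\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\Sym}{\operatorname{Sym}\nolimits}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Affine $\imath$quantum groups via leading terms]
{The Drinfeld type presentation of split affine $\imath$quantum groups via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu--Wang and Zhang established a Drinfeld type presentation for the $\imath$quantum groups of split affine type. We give a short proof for all types, rank one included, in which the current relations are read off from two leading terms of the generators in the quantum loop algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Drinfeld's current presentation \cite{Dr88} of the quantum loop algebra $\U$ was proved by Beck \cite{Be94} and Damiani \cite{Da12,Da15}. The split affine $\imath$quantum group $\Ui$ is a coideal subalgebra of $\U$ in the sense of Letzter and Kolb \cite{Let99,Ko14}. It is a central reduction of a universal algebra $\tUi$.

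A current presentation of $\tUi$ was reached in three stages. Baseilhac and Kolb \cite{BK20} computed the commutation relations among root vectors in rank one, where $\Ui$ is the $q$-Onsager algebra. Lu and Wang \cite{LW21} put these relations in current form and extended them to type ADE, using a copy of the $q$-Onsager algebra at each node. Zhang \cite[Theorem~3.2]{Z22} then treated all split untwisted types. On top of the first two stages, his proof requires a recursion for the commutators of imaginary and real root vectors. Its initial case is computed separately for the Cartan integers $-1$, $-2$ and $-3$.

Later work relates this presentation to that of $\U$. Prze\'zdziecki \cite{Pr} and Li--Prze\'zdziecki \cite{LiP} found the leading terms of the imaginary root vectors for the Drinfeld grading of $\U$, in classical types. The work closest to ours is that of Lu and Pan \cite{LP26}, who derive the presentation of $\tUi$ from that of the affine quantum group. They use a realization of $\tUi$ as a Borel subalgebra with a new product, built from the coproduct and a Hopf pairing. They match the real and imaginary root vectors of the two algebras exactly, and obtain the relations from the new product. They also extend the leading term formula to all types. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} realize the current relations in a completion of $\U$, and they expect this realization to be conjugate to the usual one by a factor of the $K$-matrix.

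\subsection{Main results}
We give a new proof of Zhang's theorem, stated below as Theorem~\ref{thm:main}, for every split untwisted affine type.

Grade $\U$ so that the Drinfeld generators $x^{\mp}_{i,k}$ have degree $\pm1$. The proof rests on the following observation (Lemma~\ref{lem:van}).
\begin{center}
\emph{An element of $\Ui$ all of whose components have negative degree is zero.}
\end{center}
Thus a relation in $\Ui$ only has to be checked in nonnegative degrees. The real root vectors have top degree $1$, and the relations other than the Serre relations have top degree at most $2$. So it is enough to know the components of the real root vectors in degrees $1$ and $-1$. These are given by a single formula (Lemma~\ref{lem:lead}), and one computation with it (Lemma~\ref{lem:quad}) yields the relations. The Serre relations are translates of the finite type ones. The same leading terms prove injectivity.

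The argument uses the Drinfeld presentation of $\U$ with its triangular decomposition, the map $\Ui\to\U$, and the braid group action on $\tUi$ that enters the statement of the theorem. We also use the formula of Wang and Zhang \cite{WZ23,Z23} comparing this action with Lusztig's. Its proof in the split case is short, and we include it.

In contrast with \cite{LW21,Z22}, we need no result on the $q$-Onsager algebra and no rank one subalgebras, and the verification does not depend on the values of the Cartan integers. In contrast with \cite{LP26}, we need no coproduct, pairing or second product, and no exact identification of the root vectors. On the other hand, \cite{LP26} also covers quasi-split types, which we do not consider. Nor do we revisit the further Serre type identities that are deduced from the presentation in \cite[\S5]{Z22}.

\subsection{Organization}
Section~\ref{sec:pre} fixes conventions and collects the known results. Section~\ref{sec:main} states the theorem and deduces it from two propositions. The first, on the current relations, is proved in Section~\ref{sec:ver}. The second concerns only the Serre relations of $\U$ and is proved in Section~\ref{sec:serre}.

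\section{Preliminaries}\label{sec:pre}

\subsection{Affine Weyl groups}
Let $\mathfrak g$ be a simple Lie algebra with set of nodes $\I_0$, positive roots $\mathcal R_0^+$, highest root $\theta$ and Weyl group $W_0$. Put $\I=\I_0\cup\{0\}$. Let $(c_{ij})_{i,j\in\I}$ be the untwisted affine Cartan matrix, and let $d_i$ be the coprime positive integers with $d_ic_{ij}=d_jc_{ji}$. The affine root lattice is $\Z\I=\bigoplus_{i\in\I}\Z\alpha_i$, and $\delta=\alpha_0+\theta$. The \emph{height} of $\sum_{i\in\I}n_i\alpha_i$ is $\sum_{i\in\I} n_i$.

The coweight lattice $P$ has the basis $\omega_i$ $(i\in\I_0)$, where $\langle\omega_i,\alpha_j\rangle=\delta_{ij}$ for $j\in\I_0$ and $\langle\omega_i,\delta\rangle=0$. The extended affine Weyl group is $\widetilde W=W_0\ltimes P=\Omega\ltimes\langle s_i\mid i\in\I\rangle$, with $\Omega$ a group of diagram automorphisms. It acts on $\Z\I$ by $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$ and $\omega(\mu)=\mu-\langle\omega,\mu\rangle\delta$ for $\omega\in P$.

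If $w=\sigma s_{i_r}\cdots s_{i_1}$ is reduced, with $\sigma\in\Omega$, then the roots $\beta_t=s_{i_1}\cdots s_{i_{t-1}}(\alpha_{i_t})$ list without repetition the positive roots that $w$ makes negative. When $w=\omega\in P$ is dominant,
\begin{equation}\label{eq:inv}
\{\beta_1,\dots,\beta_r\}=\{\alpha+k\delta\mid\alpha\in\mathcal R_0^+,\ 0\le k<\langle\omega,\alpha\rangle\}.
\end{equation}
In particular, length is additive on dominant coweights.

We fix signs $o(i)=\pm1$ for $i\in\I_0$, with opposite signs on adjacent nodes.

\subsection{Drinfeld presentation for quantum loop algebras}
All algebras are over $\Q(v)$. Put $v_i=v^{d_i}$, and let $[n]_i$ and $\qbinom ns_i$ be the symmetric quantum integers and binomial coefficients in $v_i$. Write $[x,y]_p=xy-pyx$ and $\{x,y\}=xy+yx$. The symbol $\Sym$ denotes the sum over all permutations of the indicated indices. For sequences $\ba=(a_k)_{k\in\Z}$ and $\ba'=(a'_l)_{l\in\Z}$ attached to nodes $i$ and $j$, put
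\[
X_{k,l}(\ba,\ba')=[a_{k+1},a'_l]_p+[a'_{l+1},a_k]_p,\qquad\text{where } p=v_i^{c_{ij}}=v_j^{c_{ji}}.
\]
Thus $X_{k,l}(\ba,\ba')=X_{l,k}(\ba',\ba)$.

Let $\U$ be the Drinfeld--Jimbo algebra with generators $E_i,F_i,K_i^{\pm1}$ $(i\in\I)$, modulo the relation $K_\delta=1$. Here $K_iE_j=v_i^{c_{ij}}E_jK_i$, and $K_\mu=\prod K_i^{n_i}$ for $\mu=\sum n_i\alpha_i$. The algebra $\U$ is graded by \emph{weights} in $\Z\I$, with $E_i$ and $F_i$ of weights $\alpha_i$ and $-\alpha_i$. Let $T_i$ be Lusztig's automorphism $T''_{i,1}$ \cite[37.1.3]{Lus93}, so that
\[
T_i(E_i)=-F_iK_i,\qquad T_i^{-1}(E_i)=-K_i^{-1}F_i,\qquad T_i^{-1}(F_i)=-E_iK_i.
\]
For $w$ as above, $T_w=\sigma T_{i_r}\cdots T_{i_1}$ sends weight $\mu$ to weight $w\mu$, and $K_\mu$ to $K_{w\mu}$. For $i\in\I_0$ and $k\in\Z$ put
\[
e_{i,k}=o(i)^kT_{\omega_i}^{-k}(E_i),\qquad f_{i,k}=o(i)^kT_{\omega_i}^{-k}(F_i),\qquad \bff_i=(f_{i,k})_{k\in\Z}.
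\]
In the usual notation, $e_{i,k}=x^+_{i,k}$ and $f_{i,k}=x^-_{i,-k}$. We need the following parts of the Drinfeld presentation. For (c), and for the form \eqref{eq:exch} of the relation between $h$ and $f$, see also \cite[\S3.2 and Theorem~3.2]{He05}.

\begin{proposition}[\cite{Be94,Da12,Da15}]\label{prop:Dr}
There are algebraically independent elements $h_{i,m}\in\U$ of weight $m\delta$ $(i\in\I_0$, $m\ne0)$, commuting with each other and with all $K_j$, with the following properties. Define $\psi^\pm_{i,m}$ by
\[
\psi_i^\pm(z)=\sum_{m\in\Z}\psi^\pm_{i,m}z^m=K_i^{\pm1}\exp\Big(\pm(v_i-v_i^{-1})\sum_{m\ge1}h_{i,\pm m}z^{\pm m}\Big).
\]
\begin{itemize}
\item[(a)] For $i,j\in\I_0$ and $k,l,n\in\Z$,
\begin{gather}
[h_{i,m},f_{j,l}]=-\frac{[mc_{ij}]_i}{m}f_{j,l-m},\qquad
[e_{i,n},f_{j,l}]=\delta_{ij}\frac{\psi^+_{i,n-l}-\psi^-_{i,n-l}}{v_i-v_i^{-1}},\label{eq:hef}\\
X_{k,l}(\ba,\bff_j)=0\qquad\text{for }\ba=\bff_i\text{ and for }\ba=(\psi^\pm_{i,n-k})_{k\in\Z}.\label{eq:exch}
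\end{gather}
\item[(b)] $T_{\omega_j}$ fixes every $\psi^\pm_{i,m}$. It fixes $E_i$ and $F_i$ for $i\in\I_0\setminus\{j\}$.
\item[(c)] The subalgebra $\mathbf N$ generated by the $f_{i,k}$ is presented by the relations $X_{k,l}(\bff_i,\bff_j)=0$ together with, for $i\ne j$ and $r=1-c_{ij}$,
\begin{equation}\label{eq:loopSerre}
\Sym_{k_1,\dots,k_r}\sum_{s=0}^r(-1)^s\qbinom rs_i f_{i,k_1}\cdots f_{i,k_{r-s}}\,f_{j,l}\,f_{i,k_{r-s+1}}\cdots f_{i,k_r}=0.
\end{equation}
The multiplication map $\mathbf N\otimes\Q(v)[h_{i,m}\mid i\in\I_0,\,m\neq0]\to\U$ is injective.
\end{itemize}
\end{proposition}

Let $\widehat\U\supset\U$ be the algebra of formal sums $\sum_\mu u_\mu$, where $u_\mu\in\U$ has weight $\mu$ and $\mu$ runs over a finite union of sets $\nu+\N\I$. Put $\rho=\sum_{i\in\I_0}\omega_i$. An element of weight $\mu$ is said to have \emph{degree} $-\langle\rho,\mu\rangle$. Thus
\[
\deg f_{i,k}=1,\qquad\deg h_{i,m}=\deg\psi^\pm_{i,m}=0,\qquad\deg e_{i,k}=-1,
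\]
and $T_\omega$ preserves degrees for $\omega\in P$. We write $O(d)$ for any element of $\widehat\U$ all of whose components have degree at most $d$.

\subsection{Universal $\imath$quantum groups of split affine type}
For $i\ne j\in\I$, write $q=v_i$ and $a=-c_{ij}$. For noncommuting variables $x,y$ and a central variable $c$, put
\[
\bS_{ij}(x,y;c)=\sum_{s=0}^{a+1}(-1)^s\qbinom{a+1}{s}_ix^{a+1-s}yx^s+\ell_a,
\]
where $\ell_0=0$, $\ell_1=q^{-1}yc$, $\ell_2=q^{-1}[2]_i^2(xy-yx)c$, and
\[
\ell_3=q^{-1}(1+[3]_i^2)(x^2y+yx^2)c-q^{-1}[4]_i(1+[2]_i^2)\,xyx\,c+q^{-2}[3]_i^2\,yc^2.
\]

\begin{definition}
The algebra $\tUi$ has generators $B_i$ and central invertible generators $\K_i$, for $i\in\I$. Its relations are $\bS_{ij}(B_i,B_j;\K_i)=0$ for $i\ne j$.
\end{definition}

We define $\K_\mu$ in the same way as $K_\mu$. Following \cite{CLW21b,Z23}, define polynomials $b_m=b_m(x,y;c)$ by $b_{-1}=0$, $b_0=y$ and
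\begin{equation}\label{eq:rec}
[m+1]_i\,b_{m+1}=[x,b_m]_{q^{a-2m}}+q^{a-2m}[a-m+1]_i\,b_{m-1}c.
\end{equation}
By \cite{LW22} and \cite[Theorems A, B, D]{Z23}, there are automorphisms $\TT_i$ of $\tUi$ satisfying the braid relations, with
\[
\TT_i^{-1}(\K_\mu)=\K_{s_i\mu},\qquad\TT_i^{-1}(B_i)=B_i\K_i^{-1},\qquad\TT_i^{-1}(B_j)=b_a(B_i,B_j;\K_i)\quad(j\ne i).
\]
The formulas for $\TT_i$ are obtained by reversing all monomials. Written out for $a\le3$, these are the automorphisms used in \cite{Z22}. Put $\TT_w=\sigma\TT_{i_r}\cdots\TT_{i_1}$, where $\sigma$ permutes the generators. By additivity of length, the $\TT_{\omega_i}$ commute, and $\TT_\omega$ is a product of them when $\omega$ is dominant.

Let $\Ui=\tUi/(\K_i-1\mid i\in\I)$. The $\TT_w$ descend to $\Ui$. By \cite[Theorem~7.1]{Ko14} and \cite[Theorem~3.1]{CLW21a}, with parameters $\varsigma_i=-v_i^{-2}$, there is a homomorphism
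\[
\Ui\longrightarrow\U,\qquad B_i\mapsto F_i-K_i^{-1}E_i.
\]
The next lemma is the standard filtration argument of Letzter and Kolb. It allows us to regard $\Ui$ as a subalgebra of $\U$.

\begin{lemma}\label{lem:low}
The image in $\U$ of a nonzero element of $\Ui$ has a nonzero component whose weight has height at most $0$.
\end{lemma}

\begin{proof}
The subalgebra of $\U$ generated by the $F_i$ is presented by the quantum Serre relations. Choose a basis of it consisting of words $F_J$. The relations of $\Ui$ are the quantum Serre relations up to shorter words, so the corresponding words $B_J$ span $\Ui$. If $n$ is the greatest length occurring in $\sum\lambda_JB_J$, then the part of height $-n$ of its image is $\sum_{|J|=n}\lambda_JF_J\ne0$.
\end{proof}

\subsection{Quasi $K$-matrices}
The rank one quasi $K$-matrix \cite{BW18,DK19} is
\[
\Upsilon_i=\sum_{n\ge0}\kappa_nE_i^{2n},\qquad\kappa_0=1,\qquad\kappa_n=\frac{v_i^{1-2n}(v_i-v_i^{-1})}{[2n]_i}\,\kappa_{n-1}.
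\]
For a reduced expression $w=\sigma s_{i_r}\cdots s_{i_1}$, put, as in \cite{DK19},
\[
\Upsilon_w=\Upsilon_{i_1}\cdot T_{i_1}^{-1}(\Upsilon_{i_2})\cdots\big(T_{i_1}^{-1}\cdots T_{i_{r-1}}^{-1}\big)(\Upsilon_{i_r}).
\]
The $t$-th factor is $1$ plus terms of weights $2n\beta_t$ with $n\ge1$. Hence $\Upsilon_w$ is invertible in $\widehat\U$, and all weights of $\Upsilon_w^{\pm1}$ lie in $\N\I$.

\begin{lemma}[\cite{WZ23,Z23}]\label{lem:int}
For $x\in\Ui$ we have $\TT_w^{-1}(x)\,\Upsilon_w=\Upsilon_w\,T_w^{-1}(x)$.
\end{lemma}

\begin{proof}
We recall the argument of \cite{Z23} in our normalization. First let $w=s_i$ and $q=v_i$. We may assume that $x$ is a generator. Put $B_i'=T_i^{-1}(B_i)=F_i-E_iK_i$. For $x=B_i$ the claim is $B_i\Upsilon_i=\Upsilon_iB_i'$. In weight $(2n-1)\alpha_i$ this reads
\[
\kappa_n[E_i^{2n},F_i]=\kappa_{n-1}E_i^{2n-1}(K_i-q^{2-4n}K_i^{-1}),
\]
which is the usual formula for $[E_i^{2n},F_i]$.

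Now let $x=B_j$ with $j\ne i$, and put $a=-c_{ij}$. Lusztig's elements $x_m,y_m$ \cite[7.1.2, 37.2.2]{Lus93} (see \cite[\S2.2]{Z23}) satisfy $x_{-1}=y_{-1}=0$, $x_0=E_j$, $y_0=F_j$, $x_a=T_i^{-1}(E_j)$, $y_a=T_i^{-1}(F_j)$, and
\begin{align*}
[F_i,y_m]_{q^{a-2m}}&=[m+1]_i\,y_{m+1},&[E_i,y_m]&=[a-m+1]_i\,y_{m-1}K_i^{-1},\\
[x_m,E_i]_{q^{2m-a}}&=[m+1]_i\,x_{m+1},&[x_m,F_i]&=[a-m+1]_i\,K_ix_{m-1}.
\end{align*}
Comparing with \eqref{eq:rec}, we get by induction on $m$ that
\[
b_m(B_i',F_j;1)=y_m,\qquad b_m(B_i,K_j^{-1}E_j;1)=K_i^{-m}K_j^{-1}x_m.
\]
Since $b_a$ is linear in $y$, it follows that $\TT_i^{-1}(B_j)=b_a(B_i,F_j;1)-T_i^{-1}(K_j^{-1}E_j)$. As $\Upsilon_i$ commutes with $F_j$, we have $b_a(B_i,F_j;1)\Upsilon_i=\Upsilon_i\,b_a(B'_i,F_j;1)=\Upsilon_iT_i^{-1}(F_j)$. Also $\Upsilon_i$ commutes with $T_i^{-1}(K_j^{-1}E_j)$, because $T_i(E_i)=-F_iK_i$ commutes with $K_j^{-1}E_j$. This settles the case $w=s_i$.

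The case $w\in\Omega$ is trivial. In general write $w=w's_{i_1}$, apply $T_{i_1}^{-1}$ to each weight component of the identity for $w'$, and multiply on the left by $\Upsilon_{i_1}$. The case of $s_{i_1}$, applied to $\TT_{w'}^{-1}(x)$, then gives the identity for $w$.
\end{proof}

Take $w=\omega_i$ in \eqref{eq:inv}. The only element of that set with $\alpha$ simple is $\alpha_i$, and it is $\beta_1$. All factors of $\Upsilon_{\omega_i}$ after the first are therefore $1+O(-4)$, and so
\begin{equation}\label{eq:Ups}
\Upsilon_{\omega_i}=1+\frac{v_i-v_i^{-1}}{1+v_i^2}\,e_{i,0}^2+O(-4).
\end{equation}

\section{The Drinfeld type presentation}\label{sec:main}

\subsection{Root vectors and the presentation}
For $i\in\I_0$, $k\in\Z$ and $m\ge1$, the root vectors of \cite{BK20,LW21,Z22} are
\begin{equation}\label{eq:root}
B_{i,k}=o(i)^k\TT_{\omega_i}^{-k}(B_i),\qquad
\acute\Theta_{i,m}=-\sum_{s=0}^{m-1}[B_{i,s},B_{i,m-2-s}]_{v_i^2}\,\K_\delta\K_i^{-1}.
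\end{equation}
Set $\acute\Theta_{i,0}=\Theta_{i,0}=(v_i-v_i^{-1})^{-1}$, and $\acute\Theta_{i,m}=\Theta_{i,m}=0$ for $m<0$. The elements $\Theta_{i,m}$ and $H_{i,m}$ of $\tUi$, for $m\ge1$, are determined by
\begin{align}
\Theta_{i,m}-v_i^{-2}\Theta_{i,m-2}\K_\delta&=\acute\Theta_{i,m}-\acute\Theta_{i,m-2}\K_\delta\qquad(m\in\Z),\label{eq:Theta}\\
(v_i-v_i^{-1})\sum_{m\ge0}\Theta_{i,m}z^m&=\exp\Big((v_i-v_i^{-1})\sum_{m\ge1}H_{i,m}z^m\Big).\label{eq:H}
\end{align}

\begin{remark}
Since $\TT_{\omega_is_i}(B_i)=o(i)B_{i,-1}\K_\delta\K_i^{-1}$, formulas \eqref{eq:root}--\eqref{eq:Theta} restate \cite[(3.1)--(3.3)]{Z22}. In (3.2) there, the sign $o(i)^m$ is written in front, so the root vectors inside the bracket must be read without their signs. This reading is forced, because relation \eqref{R2} below determines the $\Theta_{i,m}$ from the $B_{i,k}$.
\end{remark}

\begin{definition}
The algebra $\tUiD$ has generators $B_{i,k}$, $H_{i,m}$ and central invertible generators $\K_i$, $C$, for $i\in\I_0$, $k\in\Z$, $m\ge1$. With $\bB_i=(B_{i,k})_{k\in\Z}$, and with $\Theta_{i,m}$ given by \eqref{eq:H} and zero for $m<0$, its relations are
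\begin{align}
[H_{i,m},H_{j,n}]&=0,\label{R0}\\
[H_{i,m},B_{j,l}]&=\frac{[mc_{ij}]_i}{m}\big(B_{j,l+m}-B_{j,l-m}C^m\big),\label{R1}\\
X_{k,l}(\bB_i,\bB_j)&=-\delta_{ij}\Sym_{k,l}\big(\Theta_{i,k-l+1}C^l-v_i^{-2}\Theta_{i,k-l-1}C^{l+1}\big)\K_i,\label{R2}\\
\bS_{ij}(B_{i,k},B_{j,l};\K_iC^k)&=0\qquad(i\ne j).\label{R3}
\end{align}
\end{definition}

This is \cite[Definition~3.1]{Z22}. Relation \eqref{R2} combines the two quadratic relations there, multiplied by $-v_i^{c_{ij}}$, and \eqref{R3} combines the four Serre relations.

\begin{theorem}[{\cite[Theorem~3.2]{Z22}}]\label{thm:main}
For every simple Lie algebra $\mathfrak g$, there is an algebra isomorphism $\Phi:\tUiD\to\tUi$ with
\[
B_{i,k}\mapsto B_{i,k},\quad H_{i,m}\mapsto H_{i,m},\quad\Theta_{i,m}\mapsto\Theta_{i,m},\quad\K_i\mapsto\K_i,\quad C\mapsto\K_\delta.
\]
\end{theorem}

\subsection{Proof of the theorem}
We use two propositions, which are proved in Sections~\ref{sec:ver} and~\ref{sec:serre}. The images of the root vectors in $\Ui\subset\U$ keep their names.

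\begin{proposition}\label{prop:rel}
In $\Ui$, relations \eqref{R0}--\eqref{R3} hold with $\K_i=C=1$, and $\TT_{\omega_j}$ fixes $B_{i,k}$ for $j\ne i$. Moreover, there are scalars $\gamma_{i,m}$ such that
\begin{equation}\label{eq:top}
B_{i,k}=f_{i,k}+O(-1),\qquad H_{i,m}=h_{i,m}-h_{i,-m}+\gamma_{i,m}+O(-2).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:serre}
In the presentation of $\mathbf N$ in Proposition~\ref{prop:Dr}(c), it suffices to impose \eqref{eq:loopSerre} for $k_1=\dots=k_r=0$ and $l\in\Z$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Removing the central elements.}
Grade $\tUi$ by $\Z\I$, placing $B_i$ in $\alpha_i$ and $\K_\mu$ in $2\mu$. Then $\TT_w$ acts on the grading through $w$, so $B_{i,k}$ lies in $\alpha_i+k\delta$, and $\Theta_{i,m}$ and $H_{i,m}$ lie in $m\delta$. The same rules grade $\tUiD$, with $C$ in the role of $\K_\delta$. In either algebra, multiplication by $\K_\nu$ identifies the components indexed by $\mu$ and $\mu+2\nu$. Hence the quotient by all $\K_\nu-1$ is graded by $\Z\I/2\Z\I$, and each component of the algebra maps bijectively onto the corresponding component of the quotient.

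Relations \eqref{R0}--\eqref{R3} are homogeneous and hold in $\Ui$, so they hold in $\tUi$. Thus $\Phi$ is a graded homomorphism. It is bijective provided that the induced map $\overline\Phi:\UiD\to\Ui$ is bijective, where $\UiD$ is the quotient of $\tUiD$ by $\K_i=C=1$.

\emph{Injectivity.}
Choose a basis of $\mathbf N$ consisting of words $f_J$ in the $f_{i,k}$, and let $B_J\in\UiD$ be the corresponding words in the $B_{i,k}$. By \eqref{R1}, the $H_{i,m}$ can be moved to the right of any product without changing the number of factors $B_{i,k}$. By \eqref{R2}, \eqref{R3} and Proposition~\ref{prop:serre}, the $B_{i,k}$ satisfy a set of defining relations of $\mathbf N$ up to terms with fewer such factors. By induction on this number, every element of $\UiD$ has the form $x=\sum_JB_J\,\pi_J(H_{i,m})$ for polynomials $\pi_J$.

Suppose $x\ne0$, and let $n$ be the greatest length of a word $J$ with $\pi_J\ne0$. By \eqref{eq:top}, the component of degree $n$ of $\overline\Phi(x)$ is
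\[
\sum_{|J|=n}f_J\,\pi_J(h_{i,m}-h_{i,-m}+\gamma_{i,m}).
\]
This is nonzero by Proposition~\ref{prop:Dr}(c).

\emph{Surjectivity.}
As in \cite[Theorem~12.11]{Da12} and \cite{LW21}, we use translations to show that the image $A$ of $\overline\Phi$ contains $B_0$. The algebra $A$ is generated by the $B_{i,k}$, so it is stable under every $\TT_{\omega_j}$. It contains the subalgebra $A_0$ generated by the $B_i$ with $i\in\I_0$, and $\TT_u(A_0)=A_0$ for $u\in W_0$. Therefore
\begin{equation}\label{eq:sur}
\TT_w(A_0)=\TT_\omega(A_0)\subset A\quad\text{if $\omega$ is dominant and $w$ is the shortest element of $\omega W_0$.}
\end{equation}
If $\mathfrak g$ has a minuscule fundamental coweight $\omega$, then $w$ is a diagram automorphism that moves the node $0$, and \eqref{eq:sur} gives $B_0\in A$. Otherwise $\mathfrak g$ has type $E_8$, $F_4$ or $G_2$, and there is a node $j$ with $c_{0j}=c_{j0}=-1$. Take $\omega=\theta^\vee$, for which $w=s_0$. Then $A$ contains $\TT_0(B_j)=[B_j,B_0]_{v_j}$, and hence also $\big[B_j,[B_j,B_0]_{v_j}\big]_{v_j^{-1}}=-v_j^{-1}B_0$.
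\end{proof}

\section{Verification of the current relations}\label{sec:ver}

In this section we prove Proposition~\ref{prop:rel}. All computations take place in $\widehat\U$.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:van}
If $x\in\Ui$ and $x=O(-1)$, then $x=0$.
\end{lemma}

\begin{proof}
Each of the finitely many weights $\mu$ of $x$ satisfies $\langle\rho,\mu\rangle>0$. The weights of $T_{N\rho}^{-1}(x)$ are the $\mu+N\langle\rho,\mu\rangle\delta$, so for large $N$ they all have positive height. By Lemma~\ref{lem:int},
\[
\TT_{N\rho}^{-1}(x)=\Upsilon_{N\rho}\,T_{N\rho}^{-1}(x)\,\Upsilon_{N\rho}^{-1}.
\]
The weights of $\Upsilon_{N\rho}^{\pm1}$ lie in $\N\I$, so all weights of this element of $\Ui$ have positive height. It is zero by Lemma~\ref{lem:low}, and hence $x=0$.
\end{proof}

\begin{corollary}\label{cor:fix}
For $i\ne j$ in $\I_0$, the automorphism $\TT_{\omega_j}$ fixes every $B_{i,k}$, and \eqref{R3} holds in $\Ui$.
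\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Dr}(b), $T_{\omega_j}$ fixes $B_i=O(1)$. Lemma~\ref{lem:int} and \eqref{eq:Ups} give
\[
\TT_{\omega_j}^{-1}(B_i)-B_i=\Upsilon_{\omega_j}B_i\Upsilon_{\omega_j}^{-1}-B_i=O(-1).
\]
So $\TT_{\omega_j}$ fixes $B_i$ by Lemma~\ref{lem:van}. It fixes $B_{i,k}$ because it commutes with $\TT_{\omega_i}$. To obtain \eqref{R3}, apply $\TT_{\omega_i}^{-k}\TT_{\omega_j}^{-l}$ to $\bS_{ij}(B_i,B_j;1)=0$, as in \cite{Z22}. The signs $o(i)^k$ and $o(j)^l$ factor out, since $\bS_{ij}$ is even or odd in $x$ and linear in $y$.
\end{proof}

\subsection{Two leading terms}
Let $\epsilon(n)$ be the sign $-$ for $n\ge0$ and the sign $+$ for $n<0$. Put
\[
g_{i,k}=-\frac1{1+v_i^2}\sum_{n\in\Z}\big\{e_{i,n},\psi^{\epsilon(n)}_{i,n-k}\big\},\qquad\bg_i=(g_{i,k})_{k\in\Z}.
\]
Only $0\le n\le k$ or $k\le n<0$ contribute, so $g_{i,k}$ is an element of $\U$ of degree $-1$.

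\begin{lemma}\label{lem:lead}
For all $i\in\I_0$ and $k\in\Z$ we have $B_{i,k}=f_{i,k}+g_{i,k}+O(-3)$.
\end{lemma}

\begin{proof}
Let $r_k=B_{i,k}-f_{i,k}-g_{i,k}$. Since $g_{i,0}=-\{E_i,K_i^{-1}\}/(1+v_i^2)=-K_i^{-1}E_i$, we have $r_0=0$.

The linear map $\tau=o(i)T_{\omega_i}^{-1}$ preserves degrees and sends $f_{i,k-1}$ to $f_{i,k}$. By Proposition~\ref{prop:Dr}(b), it sends $g_{i,k-1}$ to the sum defining $g_{i,k}$, with $\epsilon(n)$ replaced by $\epsilon(n-1)$. This replacement affects only the term $n=0$. Hence, by \eqref{eq:hef},
\[
g_{i,k}-\tau(g_{i,k-1})=\frac{\{e_{i,0},\psi^+_{i,-k}-\psi^-_{i,-k}\}}{1+v_i^2}=\frac{v_i-v_i^{-1}}{1+v_i^2}\,[e_{i,0}^2,f_{i,k}].
\]
In view of \eqref{eq:Ups}, this says that
\[
(f_{i,k}+g_{i,k})\Upsilon_{\omega_i}=\Upsilon_{\omega_i}\,\tau(f_{i,k-1}+g_{i,k-1})+O(-3).
\]
On the other hand, $B_{i,k}\Upsilon_{\omega_i}=\Upsilon_{\omega_i}\tau(B_{i,k-1})$ by Lemma~\ref{lem:int}. Subtracting gives $r_k\Upsilon_{\omega_i}=\Upsilon_{\omega_i}\tau(r_{k-1})+O(-3)$. As $\Upsilon_{\omega_i}^{\pm1}=O(0)$, we have $r_k=O(-3)$ if and only if $r_{k-1}=O(-3)$. The lemma now follows from $r_0=0$.
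\end{proof}

Define elements $\xi_{i,m}$ of degree $0$ by
\begin{equation}\label{eq:xi}
(v_i-v_i^{-1})\sum_{m\in\Z}\xi_{i,m}z^m=\psi_i^+(z)\psi_i^-(z^{-1})=\exp\Big((v_i-v_i^{-1})\sum_{m\ge1}(h_{i,m}-h_{i,-m})z^m\Big).
\end{equation}
In particular, $\xi_{i,0}=(v_i-v_i^{-1})^{-1}$ and $\xi_{i,m}=0$ for $m<0$.

\begin{lemma}\label{lem:quad}
For all $i,j\in\I_0$ and $k,l\in\Z$,
\[
X_{k,l}(\bB_i,\bB_j)=-\delta_{ij}\Sym_{k,l}\big(\xi_{i,k-l+1}-\xi_{i,k-l-1}\big)+O(-2).
\]
\end{lemma}

\begin{proof}
Since $X_{k,l}(\bff_i,\bff_j)=0$, Lemma~\ref{lem:lead} gives
\begin{equation}\label{eq:XBB}
X_{k,l}(\bB_i,\bB_j)=X_{k,l}(\bg_i,\bff_j)+X_{l,k}(\bg_j,\bff_i)+O(-2).
\end{equation}
Let $p=v_i^{c_{ij}}$. For any element $u$ and any sequence $\ba$, the definition of $X_{k,l}$ gives
\begin{align*}
X_{k,l}(u\ba,\bff_j)&=u\,X_{k,l}(\ba,\bff_j)+p\,[u,f_{j,l}]\,a_{k+1}-[u,f_{j,l+1}]\,a_k,\\
X_{k,l}(\ba u,\bff_j)&=X_{k,l}(\ba,\bff_j)\,u+a_{k+1}[u,f_{j,l}]-p\,a_k[u,f_{j,l+1}].
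\end{align*}
Take $u=e_{i,n}$ and $a_k=\psi^{\epsilon(n)}_{i,n-k}$. Then $X_{k,l}(\ba,\bff_j)=0$ by \eqref{eq:exch}, and the commutators on the right commute with all $a_k$ by \eqref{eq:hef}. So the two lines add up to
\[
(1+p)\big(a_{k+1}[e_{i,n},f_{j,l}]-a_k[e_{i,n},f_{j,l+1}]\big).
\]
For $i\ne j$ this is zero. Hence $X_{k,l}(\bg_i,\bff_j)=0$, likewise $X_{l,k}(\bg_j,\bff_i)=0$, and the lemma follows in this case.

Let $i=j$, and omit the index $i$ from $\psi$. Now $1+p=1+v_i^2$, and summing over $n$ gives
\[
-(v_i-v_i^{-1})X_{k,l}(\bg_i,\bff_i)=\sum_{n\in\Z}\Big(\psi^{\epsilon(n)}_{n-k-1}(\psi^+_{n-l}-\psi^-_{n-l})-\psi^{\epsilon(n)}_{n-k}(\psi^+_{n-l-1}-\psi^-_{n-l-1})\Big).
\]
By \eqref{eq:XBB}, we must symmetrize this in $k$ and $l$. In the $n$-th summand, the products with equal superscripts form an expression antisymmetric in $k$ and $l$, so they cancel. The other products add up to
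\[
M_n(k,l)=\psi^+_{n-l}\psi^-_{n-k-1}-\psi^+_{n-l-1}\psi^-_{n-k}
\]
if $n\ge0$, and to $M_n(l,k)$ if $n<0$. In both cases the symmetrized summand is $\Sym_{k,l}M_n(k,l)$. Finally, $\sum_{n\in\Z}M_n(k,l)=(v_i-v_i^{-1})(\xi_{i,k-l+1}-\xi_{i,k-l-1})$ by \eqref{eq:xi}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rel}}
For $m\ge1$, the definition \eqref{eq:root} can be written in $\Ui$ as
\[
\acute\Theta_{i,m}=-\frac12\sum_{\substack{k+l=m-3\\ k,l\ge-1}}X_{k,l}(\bB_i,\bB_i).
\]
Here $k-l$ takes the values $m-1,m-3,\dots,1-m$. By Lemma~\ref{lem:quad}, the right-hand side telescopes to $\xi_{i,m}-\xi_{i,-m}+O(-2)$. Thus
\begin{equation}\label{eq:fact}
\acute\Theta_{i,m}=\xi_{i,m}+O(-2),
\end{equation}
and this also holds for $m\le0$ by our conventions. By \eqref{eq:Theta}, the generating series of the $\Theta_{i,m}$ is that of the $\acute\Theta_{i,m}$ times the scalar series $(1-z^2)/(1-v_i^{-2}z^2)$. Taking logarithms and comparing \eqref{eq:H} with \eqref{eq:xi}, we obtain the formula for $H_{i,m}$ in \eqref{eq:top}. The formula for $B_{i,k}$ is contained in Lemma~\ref{lem:lead}.

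Now set $\K_i=C=1$. In each of \eqref{R0}--\eqref{R2}, the difference of the two sides lies in $\Ui$, and we bound its degree.
\begin{itemize}
\item For \eqref{R0} it is $O(-2)$, by \eqref{eq:top} and the commutativity of the $h_{i,m}$.
\item For \eqref{R1} it is $O(-1)$, by \eqref{eq:top} and the following consequence of \eqref{eq:hef}:
\[
[h_{i,m}-h_{i,-m},f_{j,l}]=\frac{[mc_{ij}]_i}{m}(f_{j,l+m}-f_{j,l-m}).
\]
\item For \eqref{R2} it is $O(-2)$, by Lemma~\ref{lem:quad}, \eqref{eq:Theta} and \eqref{eq:fact}.
\end{itemize}
All three differences vanish by Lemma~\ref{lem:van}. Together with Corollary~\ref{cor:fix}, this proves Proposition~\ref{prop:rel}.\qed

\begin{remark}
Formula \eqref{eq:fact} is a form of the factorization theorem of \cite{Pr,LiP} and \cite[Theorem~B]{LP26}. Here it is obtained before the relations and is used to prove them.
\end{remark}

\section{Reduction of Serre relations}\label{sec:serre}

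It remains to prove Proposition~\ref{prop:serre}. Damiani \cite[Theorem~11.18]{Da12} reduces the Serre relations to those with equal indices in the whole quantum affine algebra. We need the reduction inside $\mathbf N$, so we give a direct argument. The identity \eqref{eq:wheel} below is a form of the known wheel conditions (cf.\ \cite{En00}). For $t=1$ and $r=2,3$ it is the leading part of identities in \cite{LW21,Z22}.

\begin{proof}[Proof of Proposition~\ref{prop:serre}]
Let $\mathbf N'$ be the algebra generated by the $f_{i,k}$ subject only to the relations $X_{k,l}(\bff_i,\bff_j)=0$. Fix $i\ne j$, and put $q=v_i$, $a=-c_{ij}$ and $r=a+1$. Let $\Lambda$ be the ring of Laurent polynomials in $w_1,\dots,w_r,z$ that are symmetric in the $w_s$. Let $S:\Lambda\to\mathbf N'$ be the linear map that sends $\Sym_{k_1,\dots,k_r}w_1^{k_1}\cdots w_r^{k_r}z^l$ to the left-hand side of \eqref{eq:loopSerre}. It suffices to show that the elements $S(z^l)$ span $S(\Lambda)$.

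For each $m\in\Z$, the algebra $\mathbf N'$ has a derivation that sends $f_{i,k}$ to $f_{i,k+m}$ and kills the generators at all other nodes. It maps $S(\phi)$ to $S\big((w_1^m+\dots+w_r^m)\phi\big)$. The analogous derivation at the node $j$ maps $S(\phi)$ to $S(z^m\phi)$. These multipliers generate $\Lambda$, so $\ker S$ is an ideal. Now $\Lambda=\Q(v)[\varepsilon_1,\dots,\varepsilon_{r-1},\varepsilon_r^{\pm1},z^{\pm1}]$, where $\varepsilon_t$ is the $t$-th elementary symmetric polynomial in the $w_s$. It is therefore enough to prove
\begin{equation}\label{eq:wheel}
S(\varepsilon_t)=\qbinom rt_iS(z^t)\qquad(1\le t\le r).
\end{equation}

Let $L_k$ and $R_k$ be left and right multiplication by $f_{i,k}$, and put
\[
D_s=L_0-q^{a-2s}R_0,\qquad D'_s=L_1-q^{2s-a}R_1.
\]
The relation $X_{0,0}(\bff_i,\bff_i)=0$ gives $L_1L_0=q^2L_0L_1$ and $R_1R_0=q^{-2}R_0R_1$. The element $S(\varepsilon_t)$ is the coefficient of $u^t$ in
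\[
\sum_{s=0}^r(-1)^s\qbinom rs_i(L_0+uL_1)^{r-s}(R_0+uR_1)^sf_{j,0}.
\]
By the $q$-binomial theorem,
\[
S(\varepsilon_t)=\sum_{\substack{m+n=r-t\\ m'+n'=t}}\frac{(-1)^{n+n'}q^{mm'-nn'}[r]_i!}{[m]_i!\,[n]_i!\,[m']_i!\,[n']_i!}\,L_0^mR_0^nL_1^{m'}R_1^{n'}f_{j,0}.
\]
Since $mm'-nn'=t(r-t)-tn-(r-t)n'$, this double sum is a product of two sums. To each of them we apply Gauss's formula
\[
\sum_{n=0}^N(-1)^n\qbinom Nn_iL^{N-n}R^n=\prod_{s=0}^{N-1}(L-q^{N-1-2s}R),
\]
valid for commuting $L$ and $R$. The result is
\begin{equation}\label{eq:prod}
S(\varepsilon_t)=q^{t(r-t)}\qbinom rt_i\,D_a\cdots D_t\,D'_{t-1}\cdots D'_0\,f_{j,0}.
\end{equation}

The commutation rules for $L_k$ and $R_k$ give $D'_{s+1}D_{s'}=q^2D_{s'+1}D'_s$. The relation $X_{0,l}(\bff_i,\bff_j)=0$ reads $D'_0f_{j,l}=q^{-a}D_0f_{j,l+1}$. Hence
\[
D'_s\,D_{s-1}\cdots D_0\,f_{j,l}=q^{2s-a}D_s\cdots D_0\,f_{j,l+1}.
\]
Using this for $s=0,\dots,t-1$, we find $D'_{t-1}\cdots D'_0f_{j,0}=q^{-t(r-t)}D_{t-1}\cdots D_0f_{j,t}$. Since $D_a\cdots D_0f_{j,t}=S(z^t)$ by Gauss's formula, \eqref{eq:prod} becomes \eqref{eq:wheel}.
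\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
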